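\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{strg}[thm]{Strategy}
\numberwithin{equation}{section}

\newcommand{\conf}{\mathrm{Conf}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\rel}[1]{\xrightarrow{\,#1\,}}

\title{Donaldson-Thomas Transformation of Wild Character Varieties of Semisimple Lie Groups}
\author{Claude}
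\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weng proved that the Donaldson-Thomas transformation of $H\backslash G^{u,v}/H$ is a cluster transformation, and described it as a twist of four flags placed around a disk. We extend his theorem to $G$-local systems on surfaces of any genus, with flags governed by positive braids. This covers the framed wild character varieties of every simple group, with arbitrary ramified irregular types, when there are at least two poles (both irregular, if there are only two on the sphere). Such a variety has a cluster Donaldson-Thomas transformation if and only if no power of a formal monodromy acts by an outer automorphism on a factor of type $\mathrm{A}_{2k}$ of the centralizer of its irregular type. When it exists, the transformation is an explicit twist. The obstruction occurs for every simple group not of type $\mathrm{A}_r$, $\mathrm{B}_2$ or $\mathrm{G}_2$.
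\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kontsevich and Soibelman \cite{KS} collected the Donaldson-Thomas invariants of a quiver with potential into one formal automorphism of the associated cluster Poisson variety. In good cases this automorphism is a finite composition of mutations and a seed isomorphism \cite{Ke,GS1}, and then the results of Gross, Hacking, Keel and Kontsevich \cite{GHKK} give the duality conjectured by Fock and Goncharov \cite{FGe}. For a cluster variety of geometric origin, one therefore wants to know whether this happens, and what the automorphism does geometrically.

Weng \cite{We} answered both questions for the quotients $H\backslash G^{u,v}/H$ of double Bruhat cells, in terms of the twist of Fomin and Zelevinsky \cite{FZ}. His theorem was extended to double Bott-Samelson cells by Shen and Weng \cite{SW}, and to braid varieties by Casals, Gorsky, Gorsky, Le, Shen and Simental \cite{CGGLSS}. All of these are spaces of flags around a disk. Goncharov and Shen \cite{GS1,GS2} treated local systems on general surfaces, in the case where consecutive flags on the boundary are opposite and each puncture carries one invariant flag.

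These spaces belong to a larger family, in which each boundary circle carries a positive braid. The family contains the framed versions of the wild character varieties \cite{Bo,BY}, and its cluster structure was described by Goncharov and Kontsevich \cite[Section 11]{GK}; see also \cite{STWZ} for type A. The formulas cited above do not apply to it directly. They move flags along sides of type $w_0$, whereas the braid of an irregular singularity need not contain $w_0$. If some root vanishes on the irregular type, then no power of the braid does.

In this paper we define a twist that needs no such side, and we give a necessary and sufficient condition for it to be a cluster Donaldson-Thomas transformation. When the condition fails, no cluster Donaldson-Thomas transformation exists.

\subsection{Main Result}
Let $G$ be a complex simple group of adjoint type. All our constructions split along simple factors, so this also covers semisimple groups. Let $I$ be the set of simple roots, $W$ the Weyl group and $\Br^+$ the positive braid monoid. We identify elements of $W$ with their lifts to $\Br^+$. For $J\subset I$, let $w_J$ be the longest element of $W_J$, and define $w^J$ by $w_0=w_Jw^J$. The diagram automorphism $-w_0$ acts on $G$, on flags and on braids, and is denoted by $*$.

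A \emph{gallery} of type $\beta=s_{i_1}\cdots s_{i_n}$ is a sequence of flags with relative positions $B_{k-1}\rel{s_{i_k}}B_k$. It is \emph{periodic} with monodromy $g\in G$ if $B_n=gB_0$, and we then put $B_{k+n}=gB_k$.

A \emph{braided surface} is a compact connected oriented surface $\bS$ with a nonempty finite set of marked points $p$, at least one on each boundary component, and a word for a braid $\beta_p\in\Br^+$ at each of them. Interior marked points are \emph{punctures}. If $\beta_p$ is nonempty, we open $p$ up into a boundary circle or a boundary interval, made of \emph{short edges} labeled by the letters of $\beta_p$ along the boundary orientation. The original boundary intervals are labeled by $w_0$. A \emph{configuration} is a $G$-local system with a flag at each vertex, such that the ends of each boundary edge are in the relative position given by its label. A puncture with the empty braid carries an invariant flag. Thus every puncture and every boundary component carries a periodic gallery. We write $\conf(\bS,\beta)$ for the moduli space of configurations.

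We always assume one of the following.
\begin{enumerate}
\item[(S1)] $\bS$ has a \emph{regular} triangulation, that is, an ideal triangulation without self-folded triangles. This excludes only the sphere with at most two punctures, the monogon with at most one puncture, and the unpunctured digon.
\item[(S2)] $\bS$ is the unpunctured digon.
\item[(S3)] $\bS$ is the twice-punctured sphere, and each of the two braids contains every letter.
\end{enumerate}
Then $\conf(\bS,\beta)$ has torus charts that define a cluster Poisson variety $\X(\bS,\beta)$; see Subsection \ref{charts}. A \emph{generic} configuration is a generic point of these charts.

\begin{defn}
Let $B_\bullet$ be a periodic gallery of type $\beta$. An \emph{opposite gallery} is a periodic gallery $B'_\bullet$ of type $\beta^*$, with the same monodromy, such that each $B'_k$ is opposite to $B_k$ but not to $B_{k+1}$. For empty $\beta$, it is an invariant flag opposite to $B_0$. The \emph{twist} $\eta$ replaces every periodic gallery of a configuration by an opposite one, and then applies $*$ to the local system and to all flags.
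\end{defn}

\begin{defn}
A \emph{$J$-ribbon} is a braid $\beta=w_1\cdots w_k$ with $w_a\in W$, together with subsets $J=J_0,J_1,\dots,J_k=J$ of $I$ such that $w_a(J_a)=J_{a-1}$. It determines an automorphism $\sigma$ of the diagram $J$, with $s_j\beta=\beta s_{\sigma j}$. The ribbon is \emph{admissible} if $w^J$ is a left divisor of some power of $\beta$. It is \emph{obstructed} if an orbit of $\sigma$ contains two adjacent nodes, or equivalently, if a power of $\sigma$ reverses a component of $J$ of type $\mathrm{A}_{2k}$.
\end{defn}

The empty braid is admissible with $J=I$, and any braid with a power divisible by $w_0$ is admissible with $J=\emptyset$. We will see that the Stokes braid of every irregular type is admissible.

\begin{thm}\label{main}
Suppose that the braids at the punctures of $\bS$ are admissible ribbons; those at the boundary marked points are arbitrary. If $\bS$ is closed and has only one puncture, suppose that $J=\emptyset$.

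(1) If no puncture is obstructed, then every periodic gallery of a generic configuration has exactly one opposite gallery. The Donaldson-Thomas transformation of $\X(\bS,\beta)$ exists as a cluster transformation, and the following diagram commutes.
\[
\xymatrix{\X(\bS,\beta)\ar@{-->}[r]^{\DT}\ar@{-->}[d]&\X(\bS,\beta)\ar@{-->}[d]\\
\conf(\bS,\beta)\ar@{-->}[r]^{\eta}&\conf(\bS,\beta)}
\]

(2) If some puncture is obstructed, then $\X(\bS,\beta)$ has no cluster Donaldson-Thomas transformation. Equivalently, its seeds have no reddening sequence.
\end{thm}

For the digon with the braids $u$ and $(v^*)^{-1}$, the space of configurations is $H\backslash G^{u,v}/H$ and $\eta$ is the map of the same name in \cite{We}. So the theorem contains Weng's. Arbitrary braids on the digon give the finite type case of \cite{SW}, and empty braids give the spaces of \cite{GS2}. The new content concerns punctures with nonempty braids.

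Recall that an \emph{irregular type} is a finite sum $Q=\sum_aH_az^{-\nu_a}$, with $H_a$ in a Cartan subalgebra $\mathfrak h$ and $\nu_a\in\mathbb{Q}_{>0}$, such that $Q(e^{2\pi i}z)=wQ(z)$ for some $w\in W$. Let $\Phi_Q$ be the system of roots that vanish on $Q$. We choose positive roots $\Phi_Q^+$ and normalize $w$ to preserve them. Then $w$ gives the action of the formal monodromy on the Dynkin diagram of $\Phi_Q$.

\begin{cor}\label{wild}
Take a compact Riemann surface with at least two poles and arbitrary irregular types. If it is a sphere with exactly two poles, assume that both types are nonzero. The framed wild character variety has a cluster Donaldson-Thomas transformation if and only if there is no pole at which a power of $w$ reverses a component of $\Phi_Q$ of type $\mathrm{A}_{2k}$. The transformation is then $\eta$.

The condition always holds for unramified irregular types, and for $G$ of type $\mathrm{A}_r$, $\mathrm{B}_2$ or $\mathrm{G}_2$. For every other $G$, some irregular type violates it.
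\end{cor}

For example, the condition fails for $G=\mathrm{PSp}_6$ and $Q=z^{-1/2}\,\mathrm{diag}(1,1,1,-1,-1,-1)$. A similar dependence on parity was found by Choi \cite{Ch} for the quivers of the symplectic groupoid. In case (1) of the theorem, \cite[Proposition 0.14]{GHKK} gives the Fock-Goncharov duality: the regular functions on $\X(\bS,\beta)$ have a theta basis, indexed by the integral tropical points of the Langlands dual cluster $\mathcal{A}$-variety.

We do not settle the case of a closed surface with a single puncture and $J\neq\emptyset$. There the criterion must be different, since $\PGL_2$ on the once-punctured torus gives the Markov quiver; see \cite{FP} for higher rank in type A. For the sphere with one pole, or with one irregular and one regular pole, our theorem applies only when the Stokes braid is divisible by $w_0^2$, by viewing the surface as a digon or a punctured digon.

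\subsection{Structure of the Paper}
Section 2 sets up the tools. Subsection \ref{ribbons} describes opposite galleries, using the theory of ribbons and cyclic conjugation as in Digne and Michel \cite{DM}. Subsection \ref{stokes} shows that Stokes braids are admissible. Subsections \ref{cluster} and \ref{charts} recall the cluster theory that we use.

Section 3 contains the proofs. The computation for a single strip in Subsection \ref{turn} follows Weng \cite{We} and Shen and Weng \cite{SW}, and the mutation sequence along a cycle in Subsection \ref{nature} is due to Goncharov and Shen \cite{GS1}; see also \cite{IIO}. The main new step is the straightening of a ribbon in Subsection \ref{straight}, on which both parts of the theorem rest.

\section{Preliminaries}

\subsection{Galleries and Ribbons}\label{ribbons}
Let $\tilde G$ be the simply connected cover of $G$. Fix opposite Borel subgroups $B_\pm$, the torus $H=B_+\cap B_-$, the unipotent radical $U$ of $B_+$, the root subgroups $x_i(t)$ and $y_i(t)$, and the lifts $\overline w$ of \cite{FZ}. Put $C_{ki}=\langle\alpha_k^\vee,\alpha_i\rangle$. A \emph{decorated flag} is a point of $\tilde G/U$, and a pair of the form $(gU,g\overline wU)$ is \emph{compatible}.

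Write $y\preceq\beta$ for left divisibility. The monoid $\Br^+$ embeds in the braid group, has greatest common left divisors, and satisfies $\beta w_0=w_0\beta^*$ \cite{De1}. Braid moves identify the galleries for different words of one braid, and the identification does not depend on the moves \cite{De2}. We denote this equivalence by $\sim$. In particular, a gallery of type $\beta$ has a well-defined \emph{flag at $y$} for each $y\preceq\beta$. The definition of an opposite gallery says that, for all $k$,
\begin{equation}\label{square}
\bigl(B_k\rel{s_i}B_{k+1}\rel{w_0}B'_{k+1}\bigr)\sim\bigl(B_k\rel{w_0}B'_k\rel{s_i^*}B'_{k+1}\bigr).
\end{equation}

Let $L_J\subset\tilde G$ be generated by the $x_j$ and $y_j$ with $j\in J$. The \emph{$J$-residue} of $gU$ is $gL_JU/U$. Suppose that $w(J')=J$. Then $L_J(U\cap\overline wU\overline w^{-1})$ is a group, and its orbits give a fibration of the variety of compatible pairs. The fiber through $(gU,g\overline wU)$ consists of the pairs $(g\ell U,g\ell\overline wU)$ with $\ell\in L_J$. It is the graph of an isomorphism from a $J$-residue to a $J'$-residue, which we call \emph{transport}.

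By composing transports, we fiber the variety of compatibly decorated galleries of a $J$-ribbon by copies of $L_J/(L_J\cap U)$. We call these fibers \emph{leaves}. A gallery in a given leaf is determined by its first flag, which ranges over a $J$-residue. The same construction applies without decorations, and to subsets of $J$. For one node $j\in J$, a decorated leaf is a punctured plane $\C^2\setminus 0$ with its area form, and an undecorated leaf is a projective line.

Let $B_\bullet$ be a periodic gallery of a $J$-ribbon $\beta$, with monodromy $g$. Applying $g$ and then transporting back defines an automorphism $\phi$ of the $J$-residue of $B_0$. Its fixed points correspond to the periodic galleries in the leaf of $B_\bullet$. If $B_0\rel{w_J}C$, then
\begin{equation}\label{slide}
\bigl(B_0\rel{\beta}B_n\rel{w_J}gC\bigr)\sim\bigl(B_0\rel{w_J}\phi C\rel{\beta}gC\bigr),
\end{equation}
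where the last part lies in the leaf of $B_\bullet$. Indeed, both sides of each identity $w_aw_{J_a}=w_{J_{a-1}}w_a$ are reduced.

\begin{lem}\label{opposite}
Let $\beta$ be admissible. The galleries opposite to $B_\bullet$ are in bijection with the fixed points $\hat B$ of $\phi$ such that $B_0\rel{w_J}\hat B$. For large $q$, the flag $B'_k$ is the flag at $w_0$ of
\begin{equation}\label{long}
B_k\to B_{k+1}\to\cdots\to B_{qn}\rel{w_J}g^q\hat B.
\end{equation}
Moreover, $B'_\bullet$ is obtained from the periodic gallery starting at $\hat B$ by a sequence of braid moves and cyclic rotations that depends only on $\beta$.
\end{lem}
\begin{proof}
The braid $\beta^qw_J=w_J\beta^q$ is divisible by $w_0$ for large $q$, and hence so is the type of \eqref{long}. Given a fixed point $\hat B$, equation \eqref{slide} shows that \eqref{long} is an initial part of the same gallery for $q+1$. So its flag at $w_0$ is independent of $q$. These flags are periodic and satisfy \eqref{square}, and the flag at $w_J$ of $B_0\rel{w_0}B'_0$ is $\hat B$.

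Conversely, given $B'_\bullet$, let $\hat B$ be the flag at $w_J$ of $B_0\rel{w_0}B'_0$. By \eqref{square}, $B'_k$ is the flag at $w_0$ of $B_k\to\cdots\to B_l\rel{w_0}B'_l$ for every $l\geq k$. For $(k,l)=(0,n)$, this and \eqref{slide} give $\phi\hat B=\hat B$. For $l=qn$ it gives the stated formula.

It follows that $B'_\bullet$ arises from the infinite gallery starting at $\hat B$ by removing an initial part of type $w^J$. We claim that rotations and braid moves can remove any $x$ with $x\preceq\beta^q$ and $x\preceq\beta x$. This applies to $w^J$, because $\beta w^J=w^J\beta^*$. Put $x_k=\gcd(x,\beta^k)$. Then $x_k\preceq\gcd(\beta x,\beta^k)=\beta x_{k-1}$, so $x_1=1$ would force $x=1$. If $x\neq1$, we rotate by $x_1$. The pair $(x_1^{-1}x,\ x_1^{-1}\beta x_1)$ satisfies the same hypotheses, and we finish by induction on the length of $x$.
\end{proof}

On a boundary component of $\bS$, the type of the gallery is divisible by $w_0$. The lemma with $J=\emptyset$ then gives a unique opposite gallery, for every configuration. Note also that a nonempty admissible ribbon contains every letter. Indeed, it has $J\neq I$, and then the highest root is an inversion of $w^J$.

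\subsection{Stokes Braids}\label{stokes}
Let $Q=\sum_{a=1}^lH_az^{-\nu_a}$ with $\nu_1>\dots>\nu_l>0$. In a general direction $\arg z=\theta$, take the roots $\alpha$ for which the leading term of $\alpha(Q)$ has positive real part, together with $\Phi_Q^+$. They form a positive system in which $\Phi_Q$ is standard. We may assume that the direction $\theta=0$ is general. As $\theta$ goes once around the circle, in either direction, we obtain positive systems $v_0\Phi^+,\dots,v_k\Phi^+$. The \emph{Stokes braid} is $\beta=w_1\cdots w_k$ with $w_a=v_{a-1}^{-1}v_a$. For these braids, $\conf(\bS,\beta)$ is the space of framed Stokes data \cite[Theorem 11.26]{GK}, which is what we mean by a framed wild character variety.

\begin{prop}\label{admissible}
The Stokes braid is an admissible ribbon. Its diagram $J$ is that of $\Phi_Q$, and $\sigma$ is induced by $w^{\pm1}$.
\end{prop}
\begin{proof}
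We take $\theta$ increasing; the other case is complex conjugate. Let $J_a$ be the image under $v_a^{-1}$ of the simple roots of $\Phi_Q^+$. Since $v_k=wv_0$, these sets make $\beta$ a ribbon with the stated $\sigma$.

Choose a real $H_*\in\mathfrak h$ that is positive on $\Phi_Q^+$. For small $\varepsilon>0$, the map
\[
f(\theta_1,\dots,\theta_l)=\sum_a\varepsilon^ae^{-i\theta_a}H_a+\varepsilon^{l+1}H_*
\]
sends a compact torus to the regular part of $\mathfrak h$. It induces a homomorphism $b$ from $\Z^l$ to the pure braid group. Fix $\mathbf n\in\Z_{\geq0}^l$, and take $\varepsilon$ small enough. Along the loop $f(\theta\mathbf n)$, each root either turns strictly clockwise or has real part of constant sign. All real walls are therefore crossed in the same sense, so $b(\mathbf n)$ is the positive braid of the chambers visited by the real part of the loop.

Let $q$ be a common denominator of the $\nu_a$. Then
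\[
\beta^q=b(q\nu_1,\dots,q\nu_l)=b(1,\dots,1)\,b(q\nu_1-1,\dots,q\nu_l-1),
\]
and both factors are positive. In the first half of the loop for $(1,\dots,1)$, the roots outside $\Phi_Q$ change sign exactly once and the others keep their sign. So $b(1,\dots,1)$ begins with $w^J$.
\end{proof}

\subsection{Cluster Donaldson-Thomas Transformation}\label{cluster}
A seed has an exchange matrix $\epsilon$ and positive integers $d_a$ such that $d_a\epsilon_{ab}$ is skew-symmetric. Mutation at $c$ acts by
\[
X'_c=X_c^{-1},\qquad X'_a=X_aX_c^{[\epsilon_{ac}]_+}(1+X_c)^{-\epsilon_{ac}}\quad(a\neq c).
\]
We also use variables $A_a$, always up to sign, such that $X_a=\pm\prod_bA_b^{\epsilon_{ab}}$. Mutation replaces $A_c$ by
\begin{equation}\label{Amut}
A'_c=\pm A_c^{-1}(1+X_c)\prod_bA_b^{[-\epsilon_{cb}]_+}
\end{equation}
and preserves the form $\Omega=\frac12\sum_{a,b}d_a\epsilon_{ab}\dlog A_a\wedge\dlog A_b$ \cite{FGe}. As in \cite{We}, the frozen coordinates are omitted from $\X$. We call a birational map \emph{cluster} if it is a composition of mutations and a seed isomorphism.

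Fix a seed. Let $\mathbb K$ be the completion of $\C(X_a)$ for the order of vanishing at the origin, and let $\fm$ be the set of elements of positive order. Write $f\approx g$ if $f/g\in1+\fm$. Under a cluster transformation, each $X_a$ pulls back to a monomial times a ratio of polynomials with constant term $1$ \cite{GHKK}. So the definition in \cite{GS1,We} takes the following form: a \emph{cluster Donaldson-Thomas transformation} is a cluster transformation with
\begin{equation}\label{order}
\DT^*X_a\approx X_a^{-1}\quad\text{for all }a.
\end{equation}

\begin{thm}\label{dtfacts}
(1) \textup{\cite{GS1}} Such a transformation is unique, and it satisfies \eqref{order} in every seed of the mutation class.

(2) \textup{\cite{Mu,CL}} If a seed has such a transformation, then so does each full subseed. The Markov quiver, an oriented triangle with double arrows, has none.
\end{thm}

\subsection{Configuration Spaces as Cluster Varieties}\label{charts}
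A \emph{crossing} is a triangle with one short edge and two \emph{long} edges, which meet at its \emph{apex}. A \emph{strip} is a row of crossings glued along long edges. We draw it so that the short edges at the bottom point right and those at the top point left. Suppose that the ends of every long edge carry opposite flags. The bottom and top ends of the $k$th long edge can then be written as $g_kB_+$ and $g_kB_-$, where
\[
g_k=\begin{cases}g_{k-1}\,y_i(\theta)&\text{for a bottom crossing of type }s_i,\\ g_{k-1}\,x_i(1/\theta)&\text{for a top crossing of type }s_i^*.\end{cases}
\]
In both cases the crossing has \emph{level} $i$. The crossings of level $i$ cut a horizontal line into \emph{strings}, and a string between two crossings has the coordinate
\begin{equation}\label{Xstrip}
X=\theta_{\mathrm{left}}/\theta_{\mathrm{right}}.
\end{equation}
Rotating a strip by a half turn exchanges the levels $i$ and $i^*$.

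A \emph{chart} in case (S1) consists of the following choices. Take a regular triangulation and widen each edge, including the boundary intervals, to a possibly empty strip. Distribute the short edges at each marked point, in their order, among these strips, and fill each strip with crossings. In each triangle, choose an apex and a reduced word for $w_0$. The gallery of that type along the opposite side, called the \emph{base}, makes the triangle a strip as well. In case (S2) a chart is a single strip, and in case (S3) it is a closed strip.

The vertices of the seed are the strings, continued across common long edges. A string ends at a crossing of its level, at a base, or at a boundary interval; in the last case it is frozen. Each of the $|I|$ strings ending at a base is \emph{attached} to one crossing of that triangle, namely the one whose root in the reduced word is the corresponding simple root. Different strings are attached to different crossings.

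Decorate the flags on the universal cover, compatibly along the short edges of $\bS$ but not necessarily equivariantly. The flags inside a base get the decorations defined in \cite{GS2}. A string $a$ of level $i$ has the variable $A_a=\Delta_i(\sA,\sF)$. Here $\sA$ and $\sF$ are the bottom and top ends of any long edge that it meets, and $\Delta_i$ is the generalized minor of weight $\omega_i$ in $\sA$. On the plane formed by the $\{i\}$-residue of $\sA$, the function $\Delta_i(\cdot,\sF)$ is linear and the other $\Delta_k(\cdot,\sF)$ are constant.

Consider a crossing of level $i$. Let $a$ and $b$ be the strings of level $i$ at the start and at the end of its short edge. Put $m=\prod_{k\neq i}A_k^{-C_{ki}}$, where $A_k$ belongs to the string of level $k$ through the crossing. Let $\gamma$ be the variable of the attached string, or $1$ if there is none. Choose positive integers $d_i$ with $d_iC_{ki}=d_kC_{ik}$. The exchange matrix is defined by
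\begin{equation}\label{form}
\Omega=\sum_{\text{crossings}}d_i\,\dlog\frac{A_a}{\gamma\sqrt m}\wedge\dlog\frac{A_b}{\gamma\sqrt m}+\sum_{\text{bases}}\Omega_{\mathrm{base}},
\end{equation}
where $\Omega_{\mathrm{base}}$ records half-arrows between the strings ending at one base. We will not need its formula. The matrix of $\bS$ is obtained from that of the universal cover by summing over the lifts of the second index.

We use the following known facts. They are proved for strips in \cite{FZ,FGa,SW}, and for triangles, quadrilaterals and their gluing in \cite{GS2}; see also \cite{IO} and \cite[Section 11]{GK}.

\begin{thm}\label{known}
(1) The configurations with opposite flags at the ends of all long edges form a torus, with coordinates $X_a$ indexed by the unfrozen strings. Each $X_a$ is a product of two factors contributed by the ends of $a$, the factor of a crossing being as in \eqref{Xstrip}. It depends only on the flags of the crossings and triangles that $a$ meets. The construction commutes with diagram automorphisms.

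(2) Each $A_a$ is a regular function of the decorated flags at the vertices of an edge or a triangle, and is homogeneous in each decoration. On the universal cover, $X_a=\pm\prod_bA_b^{\epsilon_{ab}}$. For a top crossing of level $i$, the linear forms $A_a$ and $A_b$ on the $\{i\}$-residue of the apex have determinant $\pm\gamma m$.

(3) The following changes transform the seed and both kinds of coordinates by mutations, also when the strings on the boundary of the piece concerned are kept as frozen vertices.
\begin{itemize}
\item Exchanging adjacent top and bottom crossings of a strip, with or without attached strings. This is the mutation at the string between them if their levels agree, and is trivial otherwise.
\item A braid move on consecutive crossings with a common apex. The mutations occur at strings between these crossings.
\item Changing the apex or the reduced word of a triangle. The mutations occur at strings inside it.
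\end{itemize}
\end{thm}

Gluing can identify boundary strings of a piece, so the passage to $\bS$ needs an argument.

\begin{lem}\label{moves}
Any two charts of $\conf(\bS,\beta)$ are related by mutations. Hence the isomorphisms given by braid moves, by cyclic rotations of the braid at a puncture, by orientation-preserving homeomorphisms, and by $*$ are cluster.
\end{lem}
\begin{proof}
Mutation at $c$ commutes with gluing as long as no two strings $a,a'$ with $\epsilon_{ac}\epsilon_{a'c}<0$ are identified.

In case (S1), no two strings of the strip of an edge are identified. The same holds for a triangle together with one adjacent crossing, because the three sides are distinct edges. So we may exchange crossings and make braid moves in strips, and change the data in a triangle. We may also move a short edge across a corner of a triangle, by taking this corner as the apex and making exchanges. These moves connect all charts with a given triangulation.

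Regular triangulations are connected by flips through regular triangulations \cite[Section 6]{LF}. To flip an edge, first empty its strip. Then view the quadrilateral as one strip with a base at the top and a base at the bottom, and exchange the crossings of the two triangles. By \eqref{form}, each mutated string has the coordinate $\pm(\gamma\gamma'm/A_aA_{a'})^{\pm1}$, where $a$ and $a'$ are its neighbors on the same level. Since both triangulations are regular, only opposite sides of the quadrilateral can be glued. Gluing left to right preserves levels, and gluing top to bottom identifies attached strings with each other. So $a$ and $a'$ are never identified with a factor of $\gamma\gamma'm$.

In case (S2) nothing is glued. In case (S3) the argument just given applies to exchanges. In a braid move at one puncture no strings are identified, because the other braid has a crossing on every level.
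\end{proof}

\section{Proof of the Main Results}

\begin{strg}
The proof has five steps, one for each subsection.
\begin{enumerate}
\item Turn a strip over by mutations. This handles the boundary components, and proves the theorem for polygons.
\item Apply the same mutations to the strip of a ribbon. In the resulting seed, the strings with levels in $J$ form cycles around the puncture.
\item Use these cycles to pass from $B_0$ to $\hat B$ by mutations, which shows that $\eta$ is cluster.
\item Deduce \eqref{order} by exhausting the universal cover with polygons.
\item At an obstructed puncture, find a Markov quiver by mutating along one of the cycles.
\end{enumerate}
\end{strg}

\subsection{Turning a Strip Over}\label{turn}
Consider a strip with only bottom crossings, with gallery $B_0\rel{\beta}B_n$, apex $F$ and product $y_{i_1}(t_1)\cdots y_{i_n}(t_n)$. Define flags $F_k$ by
\[
\bigl(B_0\rel{\beta}B_n\rel{w_0}F\bigr)\sim\bigl(B_0\rel{w_0}F_0\rel{\beta^*}F_n=F\bigr).
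\]
The \emph{overturned strip} has apex $B_0$ and top flags $F_n,\dots,F_0$, from left to right. It has the same left side as before, and its product has the form $x_{i_n}(u_n)\cdots x_{i_1}(u_1)$. We call a string \emph{inner} if it reaches neither side.

\begin{lem}\label{overturn}
If the strings reaching the right side are omitted, then overturning is given by a sequence $\mu$ of mutations at inner strings. If $t_k/t_l\in\fm$ whenever $k<l$ and $i_k=i_l$, then $u_k\approx1/t_k$ for all $k$.
\end{lem}
\begin{proof}
The flag $x_i(1/t)B_-$ is not opposite to $y_i(t)B_+$. So replacing the last factor $y_i(t)$ by $x_i(1/t)$ replaces the right side $(B_n,F_n)$ by $(B_{n-1},F_{n-1})$. We call this a \emph{reflection}. It preserves $\theta$, and it changes only those entries of $\epsilon$ that involve strings reaching the right side.

Now move the new factor to the left of all factors $y$. We use the commutation of $y_k$ and $x_i$ for $k\neq i$, and the identity
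\[
y_i(t)x_i(u)=x_i\Bigl(\frac u{1+tu}\Bigr)\,\alpha_i^\vee(1+tu)^{-1}\,y_i\Bigl(\frac t{1+tu}\Bigr).
\]
The torus factors are pushed to the right end and dropped. These steps are exchanges of crossings, and hence mutations. After $n$ such rounds the strip is overturned.

Under the hypothesis, it follows inductively that each use of the identity has $tu\approx t_k/t_l$ for some $k<l$ with $i_k=i_l$. So it changes the parameters only by factors in $1+\fm$.
\end{proof}

\begin{prop}\label{polygon}
Replacing the gallery on a boundary component by its opposite is a cluster map. If $\bS$ is an unpunctured disk with at least two marked points, then $\eta$ is the cluster Donaldson-Thomas transformation.
\end{prop}
\begin{proof}
Put the short edges of each marked point of the component into the strip of the boundary interval that follows it. For the digon, split its strip into two in this way. Overturn these strips, with the boundary intervals as their right sides. By \eqref{square}, each marked point now carries the flags opposite to those of the previous one. Rotating the boundary back by one step and applying Lemma \ref{moves} proves the first claim. In particular, $\eta$ is cluster for a disk.

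For a disk, triangulate by the diagonals from one marked point $p$, use $p$ as every apex, and put all short edges on edges through $p$. The chart is then a single strip, and we can overturn the crossings of $\beta_p$ to the bottom. These operations change the boundary gallery only by braid moves and rotations, so they commute with $\eta$. By Theorem \ref{dtfacts}(1), it is enough to check \eqref{order} for a strip with only bottom crossings.

In that case $B'_k=F_k$ and $F'=B_0$. Up to a common translation, $B_0=B_+$ and
\[
F_k=x_{i_1}(-u_1)\cdots x_{i_k}(-u_k)B_-.
\]
Up to an inner automorphism, $*$ sends $x_i(-u)$ to $y_i(u)$ and exchanges $B_+$ and $B_-$. So $\eta$ replaces $t_k$ by $u_k$, and \eqref{order} follows from Lemma \ref{overturn} and \eqref{Xstrip}.
\end{proof}

\subsection{Straightening a Ribbon}\label{straight}
At a puncture, the right side of the strip is glued to the rest of the surface. We cannot reflect there, but we can still perform the mutations $\mu$. We now compare the result with the overturned strip.

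Let $\beta$ be a nonempty admissible $J$-ribbon. Fix the decorated apex $\sF$, and let $Z$ be the smooth irreducible variety of compatible galleries $\sA_0,\dots,\sA_n$ of type $\beta$. Decorate the $F_k$ compatibly, starting from $\sF$. The variables on the right sides of the two strips are
\[
R_l=\Delta_l(\sA_n,\sF),\qquad \tilde R_l=\Delta_l(\sA_0,\sF_0).
\]
Put $R^\lambda=\prod_lR_l^{\langle\alpha_l^\vee,\lambda\rangle}$ for a weight $\lambda$, and similarly for $\tilde R$. For a string $b$ not reaching the right side, let $A'_b$ be its variable after the mutations $\mu$, and let $\tilde A_b$ be its variable in the overturned strip. Write $\equiv$ for equality up to a sign and a Laurent monomial in the $R_l$ with $l\notin J$. Such monomials are constant on leaves.

Write $\sA_k=g_kU$ with $g_k=g_{k-1}x_i(z_k)\overline s_i$ and $i=i_k$. Then $\Delta_i(\sA_k,\sF)$ is affine in $z_k$, with leading coefficient $\Delta_i(\sA_{k-1},\sF)$. So, on the open set where all variables other than the $R_l$ are nonzero, the variables of the strip are coordinates modulo the stabilizer of $\sF$, and the $R_l$ take all complex values. Let $E_l$ be the prime divisor $R_l=0$ in this open set.

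\begin{prop}\label{straighten}
(1) The decorated flags $\sF_k$ are constant on leaves.

(2) Every $A'_b$ has order zero along every $E_l$.

(3) The mutated seed and the overturned strip have the same form $\Omega$. We have $A'_b\equiv\tilde A_b$ and
\[
\tilde R_j\equiv R_{\sigma j},\qquad \tilde R^{\alpha_j}=\pm R^{\alpha_{\sigma j}}\quad(j\in J),\qquad\qquad \tilde R_l\equiv1\quad(l\notin J).
\]
\end{prop}
\begin{proof}
(1) Working from the end of the ribbon, it suffices to treat one factor $w$ with $w(J')=J$. The flags $F_k$ then lie on the second part of the minimal gallery $B_n\rel{w^{-1}w_0}F_0\rel{w^*}F$. Since $w$ keeps $J'$ positive, $w^{-1}w_0$ begins with $w_{J'}$. The flag at $w_{J'}$ is the unique flag nearest to $F$ in the $J'$-residue of $B_n$, so it is constant on leaves. Together with $F$ it determines the $F_k$, and $\sF$ determines their decorations.

(2) The order along $E_l$ is a monomial valuation in the initial variables. The mutated coordinates are subtraction-free in the initial $X$-coordinates, so $\ord(1+X_c)=\min(0,\ord X_c)$. Inductively, $\ord X_c=\epsilon_{cr}$, where $r$ is the string of $R_l$. Then \eqref{Amut} gives $\ord A'_c=\min(0,\epsilon_{cr})+[-\epsilon_{cr}]_+=0$.

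(3) At a reflection of level $i$ we have $\Delta_i(\sA_k,\sF_{k-1})=0$. By the determinant in Theorem \ref{known}(2), the reflection replaces the current right variable $R_i$ by $\pm m/R_i=\pm R^{s_i\omega_i}$. This inverts $R_i/\sqrt m$, while the two factors of the corresponding term of \eqref{form} change places. Hence $\Omega$ is preserved. Altogether we get $\tilde R^\lambda=\pm R^{w^{-1}\lambda}$, where $w$ is the image of $\beta$ in $W$. The displayed relations follow from $w\alpha_{\sigma j}=\alpha_j$.

Suppose that two systems of variables have the same $\Omega$ and differ by monomials in the $R_l$. They then have the same entries $\epsilon_{ab}$ away from the right side. By \eqref{Amut}, they still differ by such monomials after a mutation at an inner string. So
\[
A'_b=\pm\tilde A_b\prod_{l\in I}R_l^{e_l},
\]
and $e_l=-\ord_{E_l}\tilde A_b$ by (2). It remains to show that $\tilde A_b$ has order zero along $E_{\sigma j}$ for $j\in J$.

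At a general point of $E_{\sigma j}$, only the minor $\Delta_{\sigma j}$ of $(\sA_n,\sF)$ vanishes. Moving $\sA_n$ in its $\{\sigma j\}$-residue makes the pair opposite. So $E_{\sigma j}$ is not a union of leaves, and it meets a general leaf in a divisor on which $\tilde R_j$ vanishes.

By (1), the restriction of $\tilde A_b$ to a general leaf is a nonzero constant if the level of $b$ is not in $J$. Otherwise it is a function of fundamental weight in the factorial ring $\C[L_J/(L_J\cap U)]$, and is therefore irreducible. The same holds for $\tilde R_j$. So these two functions can share a divisor only if $b$ has level $j$ and they are proportional. But the zeros of consecutive variables of level $j$ on the affine line $\{x_j(z)\overline s_jB_+\}$ differ by the parameters $u_k$. The zeros of $\tilde A_b$ and $\tilde R_j$ thus differ by a nonempty sum of $u_k$'s, which is generically nonzero.
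\end{proof}

Now fix a puncture $p$ with $J\neq\emptyset$. In case (S1) there is another marked point, so $p$ has valence one in some triangulation. Flip the loops that enclose self-folded triangles, beginning with the one around $p$. This gives a regular triangulation with no loop at $p$. Take $p$ as the apex of every triangle that contains it. In both cases (S1) and (S3), place the crossings of $\beta_p$ consecutively in one strip and apply $\mu$. We call the result a \emph{straight seed}.

On the universal cover, draw a lift of $p$ at the bottom. The pieces touching it form an infinite strip. Overturning each copy of the strip of $\beta_p$ gives a row of top crossings. The row has a \emph{cut} at the right side of each overturned copy, where the apex jumps from $B_{qn}$ to $B_{(q+1)n}$. By Proposition \ref{straighten}, the variables of the straight seed along this row are the $R_l$ with $l\notin J$ and, up to $\equiv$, the variables of the other strings of the row. Here the string of level $j\in J$ continues across a cut on level $\sigma j$. If $\beta_p$ is empty, there are no cuts. For each crossing of the row put $D=\gamma m/(A_aA_b)$, computed with the variables of the row.

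\begin{lem}\label{row}
For a string $a$ of the row whose level $j$ lies in $J$, the exchange matrix of the straight seed satisfies
\[
\prod_bA_b^{\epsilon_{ab}}=\pm D_{\mathrm{right}}/D_{\mathrm{left}},
\]
where the subscripts refer to the crossings at the ends of $a$.
\end{lem}
\begin{proof}
Contract \eqref{form} with $d_j^{-1}\partial/\partial\log A_a$. By Proposition \ref{straighten}(3), we may do so in the variables of the row. Choose a long edge $e$ that meets $a$, and let $m_e$ be the product $\prod_{k\neq j}A_k^{-C_{kj}}$ along $e$. The crossing at the right end of $a$ contributes $\gamma\sqrt m/A_b$, where $b$ is the next string. The crossings between it and $e$ contribute $\sqrt{m/m_e}$ in total. So the part to the right of $e$ gives $D_{\mathrm{right}}A_a/\sqrt{m_e}$. In the same way, the part to the left gives the inverse of $D_{\mathrm{left}}A_a/\sqrt{m_e}$.

If $a$ meets a cut, take $e$ to be the cut. Then $A_a^2/m_e$ equals $\tilde R^{\alpha_j}$ on the left and $R^{\alpha_{\sigma j}}$ on the right, and these agree up to sign.
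\end{proof}

\subsection{Cluster Nature of $\eta$}\label{nature}
The next lemma is a form of the transformation of Goncharov and Shen \cite[Section 7]{GS1}. We include a proof in our notation.

\begin{lem}\label{cycle}
Suppose that a seed has distinct vertices $t\in\Z/N$, with $N\geq2$ and equal $d_t$, such that $\epsilon_{tt'}=\delta_{t',t-1}-\delta_{t',t+1}$. Suppose that for every other vertex $c$ there are integers $e_{c,t}$ with
\[
\epsilon_{ct}=e_{c,t-1}-e_{c,t},\qquad \min_te_{c,t}=0.
\]
Choose points $z_t$, $t\in\Z$, with $X_t=(z_{t+1}-z_t)/(z_t-z_{t-1})$. Let $z_*$ be the finite fixed point of the affine map $z_t\mapsto z_{t+N}$, and put $Y_t=(z_*-z_{t+1})/(z_*-z_t)$. Then
\begin{equation}\label{Rmap}
X_t\mapsto \frac{X_t}{Y_{t-1}Y_t},\qquad X_c\mapsto X_c\prod_{t\in\Z/N}Y_t^{e_{c,t}}
\end{equation}
is a cluster transformation.
\end{lem}
\begin{proof}
For $N=2$ we have $Y_1=X_2(1+X_1)/(1+X_2)$, and symmetrically for $Y_2$. The map is then the composition of the mutations at $1$ and $2$ with the transposition of these vertices.

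For $N\geq3$, mutate at $t$. This deletes the points $z_{t+qN}$ and merges $Y_{t-1}$ and $Y_t$ into their product. The hypotheses hold for the shorter cycle. On the merged edge, an old vertex $c$ has the exponent $\min(e_{c,t-1},e_{c,t})$. The vertex $t$ has the exponent $1$ there and $0$ elsewhere. The map \eqref{Rmap} multiplies $1+X_t$ by $Y_t^{-1}$ and $1+X_t^{-1}$ by $Y_{t-1}$. Substituting this into the mutation formula gives \eqref{Rmap} for the shorter cycle, and we finish by induction.
\end{proof}

The map \eqref{Rmap} inverts each $Y_t$, so it is an involution even without the condition on the minimum.

Let $p$ be unobstructed, and let $O\subset J$ be an orbit of $\sigma$. The $O$-residue of $B_0$ is a product of projective lines, which $\phi$ permutes cyclically. Let $\kappa_O$ be the multiplier of $\phi^{|O|}$ on one of them, in an affine coordinate with $B_0$ at infinity. If $\kappa_O\neq1$, then $\phi$ has exactly one fixed point in position $w_O$ from $B_0$. Let $s_O$ be the map that replaces the gallery at $p$ by the gallery in its leaf that starts at this point.

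\begin{prop}\label{reflection}
The map $s_O$ is birational, and $\kappa_O\in\fm$ in every chart. The map is cluster, except possibly when $G=\PGL_2$ and $\bS$ is the thrice-punctured sphere with empty braids. In that case it is monomial.
\end{prop}
\begin{proof}
\emph{The cycle.} Take a straight seed. Around each lift of $p$, the strings with levels in $O$ form $|O|$ infinite paths. Each of them covers the same cycle of $N$ strings on $\bS$. We have $N\geq2$, because $p$ lies in at least two triangles in case (S1), and both braids contain every letter in case (S3).

Let $A_t$, $t\in\Z$, be the variables of the straight seed along one path, from left to right. Write the quantity $D$ of the crossing between $t$ and $t+1$ as
\[
D_t=M_t/(A_tA_{t+1}).
\]
No two nodes of $O$ are adjacent and there is no loop at $p$, so the monomial $M_t$ involves no lift of the cycle. By Proposition \ref{straighten}, the $A_t$ are linear forms on the plane that belongs to this path, and by Theorem \ref{known}(2), $M_t=\pm\det(A_t,A_{t+1})$.

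We claim that all exponents in $M_t$ are nonnegative. This is in doubt only for the $R_l$ with $l\notin J$, at a crossing of an overturned strip. The determinant is the Poisson bracket for the area form on the planes, so it is regular on $Z$ wherever $A_t$ and $A_{t+1}$ are. By Proposition \ref{straighten}(2), the exponent of $R_l$ is therefore $\ord_{E_l}M_t\geq0$.

For a vertex $c$ off the cycle, let $e_{c,t}$ be $d_t/d_c$ times the total exponent in $M_t$ of the lifts of $c$. Lemma \ref{row} gives
\[
X_t=\pm\frac{A_{t-1}M_t}{A_{t+1}M_{t-1}}.
\]
So $\epsilon$ has the form in Lemma \ref{cycle}, with $e_{c,t}\geq0$. These numbers are integers, since on the universal cover they are sums of entries of $\epsilon$.

\emph{The formula.} Let $z_t$ be the zero of $A_t$ on the projective line of the path, in an affine coordinate with $B_0$ at infinity. Then $z_{t+1}-z_t=\pm D_t$ up to a common factor, so
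\[
X_t=\pm(z_{t+1}-z_t)/(z_t-z_{t-1}).
\]
To find the sign, take a point with positive coordinates, so that all parameters can be chosen positive. Between two cuts, the differences $z_{t+1}-z_t$ are the positive parameters of the factors $x_j$, up to a common factor. Transport across a cut is increasing. Indeed, a positive product of factors $y_i$ along a reduced word of $w_a$ lies in $U\overline w_aH_{>0}U$, and $\overline w_a^{-1}x_j(z)\overline w_a=x_{j'}(z)$ when $w_a\alpha_{j'}=\alpha_j$. Hence the sequence $z_t$ is monotone and the sign is $+$.

The map $\phi^{|O|}$ sends $z_t$ to $z_{t+N}$. So $\kappa_O=\prod_{t\in\Z/N}X_t$, and $s_O$ moves the flag from $\infty$ to $z_*$. This multiplies $A_t$ by $z_*-z_t$, up to a factor that depends only on the path. The variables off the lifts of the cycle are unchanged, by Proposition \ref{straighten} and our choice of apexes. Substitution into $X_a=\pm\prod_bA_b^{\epsilon_{ab}}$ gives \eqref{Rmap}. Since \eqref{Rmap} is an involution, the new coordinates, including those of the overturned strips, are algebraically independent. Thus the new configuration is generic, and $s_O$ is birational.

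\emph{The minimum.} To apply Lemma \ref{cycle}, we choose the chart so that no vertex occurs in every $M_t$. Fix $j\in O$.

In case (S1), suppose that $G$ has rank at least two, and let $k_1,\dots,k_s$ be the neighbors of $j$. In one triangle at $p$, choose a reduced word whose levels begin with $j,k_1,\dots,k_s,j$. The monomials $M_t$ of these two crossings of level $j$ have no vertex in common.

For $G=\PGL_2$, the braid $\beta_p$ is empty and $M_t$ is the variable on the base of a triangle at $p$. These vertices all coincide only if $\bS$ is the thrice-punctured sphere and the strip opposite $p$ is empty. We can put a short edge on that strip unless all braids are empty. In the remaining case, $e_{c,1}=e_{c,2}=1$ and $Y_1Y_2=X_1X_2$, so \eqref{Rmap} is monomial.

In case (S3), arrange that the crossing just to the left of the strip of $\beta_p$ has level $j$. Its monomial involves only the strings $c_k$ that meet the left side of this strip on the levels $k$ adjacent to $j$. Fix such a $k$. The property that no letter $j$ precedes a letter $k$ is invariant under braid moves. It fails for $s_j\beta_p=\beta_ps_{\sigma j}$, and $\sigma j\neq k$, so it fails for $\beta_p$. Hence the overturned strip has a crossing of level $j$ to the right of one of level $k$. The monomial of this crossing does not involve $c_k$.

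\emph{The multiplier.} At all lifts of $p$, multiply the decorated galleries by one scalar in each of the planes indexed by $O$. All variables are homogeneous for this action, and all $X_a$ have degree zero. By the mutation formulas, the product $\prod_bX_b^{d_b\deg A_b}$ over the strings of $\bS$ is therefore unchanged by $\mu$ and by the mutations in Lemma \ref{moves}. In the straight seed it equals $\kappa_O^{d_j}$. In a chart, each $A_b$ is regular on the punctured planes and so has nonnegative degree. Thus $\kappa_O^{d_j}$ is a nonconstant monomial with nonnegative exponents, and $\kappa_O\in\fm$.
\end{proof}

\begin{prop}\label{etacluster}
Suppose that no puncture is obstructed. For a generic configuration, at each puncture $\phi$ has a unique fixed point $\hat B$ with $B_0\rel{w_J}\hat B$. Over the field $\mathbb K$ of any chart, $\phi^qC\to\hat B$ whenever $B_0\rel{w_J}C$. The twist $\eta$ is birational. It is cluster outside the exceptional case of Proposition \ref{reflection}, and monomial in that case.
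\end{prop}
\begin{proof}
The element $w_J$ is fixed by $\sigma$, so it is a reduced product of elements $w_O$ for orbits $O$ \cite[Section 1]{St}. Applying the corresponding maps $s_O$ in turn leads from $B_0$ to a fixed point $\hat B$ in position $w_J$.

Let $e$ be the order of $\sigma$. Then $\phi^e$ is an inner automorphism of the residue and fixes two opposite flags. Identify the flags in position $w_J$ from $B_0$ with $L_J\cap U$, taking $\hat B$ as the origin. Then $\phi^e$ is conjugation by a torus element $h$, with $\alpha_j(h)=\kappa_O^{e/|O|}\in\fm$ for $j\in O$. This gives both convergence and uniqueness.

By Lemma \ref{opposite}, the opposite gallery at each puncture is unique. It is obtained by applying maps $s_O$, then braid moves and rotations. Proposition \ref{reflection}, Lemma \ref{moves} and Proposition \ref{polygon} now give the claims about $\eta$.
\end{proof}

\subsection{Verification of the Order Condition}

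\begin{prop}\label{etaorder}
If no puncture is obstructed, then $\eta^*X_a\approx X_a^{-1}$ in every chart.
\end{prop}
\begin{proof}
Let $\xi$ be the generic configuration, viewed over $\mathbb K$. Lift the chart to the universal cover, and exhaust it by polygons $P$ made of finitely many triangles and crossings glued along long edges. Each $P$ has at least two long boundary edges. So it is a braided disk with a chart, and has its own twist $\eta_P$.

We claim that the opposite of a fixed flag $B_k$, computed in $P$, converges to its opposite $B'_k$ on $\bS$. The former is the flag at $w_0$ of the boundary gallery of $P$ starting from $B_k$. If $B_k$ lies on a boundary component, or at a puncture with $J=\emptyset$, the two flags agree for large $P$.

At any other puncture, the boundary of $P$ follows the periodic gallery and then leaves it along a long edge. This edge is the translate by $g^q$ of one of finitely many edges starting at $B_0,\dots,B_n$, and $q\to\infty$ as $P$ grows. So the boundary gallery starting from $B_{qn}$ has the flag $g^qC$ at $w_J$, where $C$ ranges over a finite set. Fix a large $q_0$. By \eqref{slide}, the opposite of $B_k$ in $P$ is the flag at $w_0$ of
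\[
B_k\to\cdots\to B_{q_0n}\rel{w_J}g^{q_0}\phi^{q-q_0}C.
\]
By Proposition \ref{etacluster}, this gallery converges to \eqref{long}. This proves the claim.

Fix a lift of the string $a$. Since $\eta$ is birational, $\eta\xi$ lies in the chart. So $X_a$ is a regular function of finitely many flags near $\eta\xi$, and the claim gives
\[
X_a\bigl(\eta_P(\xi|_P)\bigr)\longrightarrow X_a(\eta\xi).
\]
By Proposition \ref{polygon} and Theorem \ref{dtfacts}(1), $\eta_P^*X_a$ is $X_a^{-1}$ times a ratio of polynomials with constant term $1$. All coordinates of $\xi|_P$ lie in $\fm$. The left side therefore lies in the closed set $X_a^{-1}(1+\fm)$, and so does its limit.
\end{proof}

\begin{proof}[Proof of Part (1) of Theorem \ref{main}]
Combine Propositions \ref{etacluster} and \ref{etaorder}. In the exceptional case, the seed has three vertices and no arrows, and $\eta$ is monomial. Proposition \ref{etaorder} then gives $\eta^*X_a=X_a^{-1}$, so $\eta$ is the composition of the three mutations.
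\end{proof}

\subsection{The Obstruction}

\begin{proof}[Proof of Part (2) of Theorem \ref{main}]
Let $O$ be an orbit containing two adjacent nodes. It spans a forest on which $\sigma$ acts transitively, and all its roots have the same length. So it is a union of copies of $\mathrm{A}_2$, and the first power of $\sigma$ that preserves one copy exchanges its two nodes.

Take a straight seed and restrict to the strings with levels in $O$. Following one copy of $\mathrm{A}_2$ along the row gives an infinite word in two letters. A shift by some $N$ exchanges the letters, and our subseed consists of the $N$ strings of this word modulo the shift. By Lemma \ref{row}, its quiver has two kinds of arrows:
\begin{itemize}
\item one from each string to its left neighbor on the same level;
\item one from $a$ to a string $b$ on the other level, if $b$ contains the right end of $a$ but not the left end.
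\end{itemize}
The arrows of the first kind form a single cycle through all $N$ vertices.

The number of changes of letter in one period is odd. It is also at least two. In case (S1), a reduced word of $w_0$ has an alternating subword of length three in any two adjacent letters. In case (S3), each of the two braids contains both letters. So there are at least three changes.

If two consecutive letters are equal, the string between them has one incoming and one outgoing arrow, and its two neighbors are distinct. Mutating at this string and then deleting it gives the quiver of the word with one of the two letters removed. We thus reach an alternating word with $N$ odd and $N\geq3$. Its quiver $\Gamma_N$ has the vertex set $\Z/N$ and the arrows
\[
t\to t+1,\qquad t\to t-2.
\]

Suppose that $N\geq5$, and mutate at $0$. This reverses the arrows at $0$, cancels $1\to-1$, $-2\to-1$ and $1\to2$, and adds $2\to-2$. The only arrows at $\pm1$ are now $3\to1\to0\to-1\to-3$. Mutating at $1$ and at $-1$ and deleting both gives $\Gamma_{N-2}$.

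Finally, $\Gamma_3$ is the Markov quiver. Restriction to a full subseed commutes with mutation at its vertices, so some seed of $\X(\bS,\beta)$ contains the Markov quiver as a full subseed. Theorem \ref{dtfacts} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wild}]
By Proposition \ref{admissible}, the Stokes braids are admissible, and the braid of a nonzero irregular type contains every letter. So Theorem \ref{main} gives the criterion.

For an unramified type we have $w=1$. In type A, the components of $\Phi_Q$ are given by blocks of coordinates, and $w$ permutes the blocks while preserving the order within them. The diagrams $\mathrm{B}_2$ and $\mathrm{G}_2$ contain no $\mathrm{A}_2$. So there is no obstruction in these cases.

Every other diagram contains a subdiagram $K$ of type $\mathrm{B}_3$, $\mathrm{C}_3$ or $\mathrm{D}_4$, and $w_K$ acts as $-1$ on its roots. Choose $J\subset K$ of type $\mathrm{A}_2$. The element $w=w_Jw_K$ of $W$ exchanges the two roots of $J$. Let $H_a$ be a basis of eigenvectors of $w$ in the common kernel of these roots. Choose distinct positive rational numbers $\nu_a$ such that $e^{-2\pi i\nu_a}$ is the eigenvalue of $H_a$. Then $Q=\sum_aH_az^{-\nu_a}$ is an irregular type whose system $\Phi_Q$ has type $\mathrm{A}_2$, and $w$ reverses it.
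\end{proof}

\end{document}
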